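\documentclass{article}
\usepackage{amsmath,amssymb}
\def\R{\mathbb{R}}
\def\rank{\operatorname{rank}}
\def\ve{\varepsilon}

\begin{document}
\title{Flat Sobolev Immersions and Functions with Degenerate Hessian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\em Abstract.} We show that $W^{2,k+1}$ isometric immersions of flat domains in codimension $k$ are continuously differentiable. For scalar functions whose Hessian has rank at most $k$, the same exponent is sufficient and optimal when $k=2$, and insufficient for every $k\ge4$.

\section{Introduction}

Let $\Omega\subset\R^n$ be open and $1\le k<n$. We consider maps $U\in W^{2,p}_{loc}(\Omega,\R^m)$ satisfying
\begin{equation}\label{rk}\rank D^2U\le k\quad\mbox{almost everywhere,}\end{equation}
the rank being the codimension of the space of vectors $\tau$ with $D^2U(\tau,\cdot)=0$. For a scalar function $u$ and $k=n-1$ this is the equation $\det D^2u=0$. The other basic example is an {\it isometric immersion}, that is, a solution of
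\begin{equation}\label{iso}U_i\cdot U_j=\delta_{ij},\end{equation}
with $m=n+k$ and $p\ge2$. Indeed, (\ref{iso}) gives $U_{ij}\cdot U_l=0$, and then $U_{ij}\cdot U_{lr}=U_{ir}\cdot U_{lj}$. By the Chern--Kuiper lemma [CK], a symmetric bilinear form with values in a $k$-dimensional Euclidean space which satisfies the last identity has rank at most $k$.

Call a $C^1$ map {\it developable} if each point is the center of an $(n-k)$-dimensional disc on which $DU$ is constant. The developability of smooth solutions of (\ref{rk}) is classical, see [CK], [CL], [HN]. The question is for which $p$ a Sobolev solution must be $C^1$ and developable. The function $(x_1^2+\dots+x_{k+1}^2)^{1/2}$ shows that one needs $p\ge k+1$. For $k=1$ this is enough, see [K], [P], [MP] for $n=2$ and [LP] for hypersurfaces of any dimension.

For general $k$ the best result known to us is due to Jerrard and Pakzad [JP]. They proved that scalar solutions of (\ref{rk}), and isometric immersions of codimension $k$, are $C^1$ and developable if
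$$p\ge\min\{2k,n\}.$$
For $p\ge k+1$ they obtained a weak form of developability, which does not include the continuity of the gradient. The range $k+1\le p<\min\{2k,n\}$ was left open. We show that in this range immersions and scalar functions behave differently.

\medskip
{\bf Theorem 1.} {\it Let $U\in W^{2,k+1}_{loc}(\Omega,\R^m)$ be an isometric immersion satisfying {\rm(\ref{rk})}, for instance any such immersion with $m=n+k$. Then $U$ is $C^1$ and developable.}

\medskip
{\bf Theorem 2.} {\it Let $k\ge2$ and let $u\in W^{2,2k-1}_{loc}(\Omega)$ satisfy {\rm(\ref{rk})}. Then $u$ is $C^1$ and developable. In particular, for $k=2$ the optimal exponent is $3$ in every dimension.}

\medskip
{\bf Theorem 3.} {\it For every $k\ge4$ there is a scalar solution of {\rm(\ref{rk})} in a ball which belongs to $W^{2,p}$ with $p>k+1$ and is not differentiable at the center. More precisely, such a solution exists if $k=4$, $n\ge6$, $p<6$, and also if $k\ge5$, $n\ge2k-1$ and}
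$$p<p_k:=\frac{3(k-1)+\sqrt{9(k-1)^2+8(k+1)}}{4}.$$

Under the hypothesis (\ref{rk}) the exponent in Theorem 1 is optimal for every $k$. To see this, take $n=k+1$ and
$$U(x)=\frac{|x|}{\sqrt n}\Big(e^{i\sqrt n\,x_1/|x|},\dots,e^{i\sqrt n\,x_n/|x|}\Big)\in\R^{2n},$$
the cone over a well-known isometric immersion of the sphere, cf.\ [F]. It is not linear, and it lies in $W^{2,p}_{loc}$ for $p<n$. If one prescribes the codimension $k$ instead of the rank, the optimal exponent thus lies in $[k,k+1]$. It equals $3$ for $k=2$, by the cones over the non-equatorial isometric immersions $\mathbb S^2\to\mathbb S^4$ of [FP].

We do not determine the optimal scalar exponent for $k\ge3$. Theorems 2 and 3 place it in $[4,5]$ for $k=3$, in $[6,7]$ for $k=4$, and between $3(k-1)/2$ and $2k-1$ for $k\ge5$. The question whether $W^{2,k+1}$ suffices remains undecided only for $k=3$.

Lemma 0 below is a capacity argument of the kind used in [JP], and Lemma 1 is a version of their weak developability theorem, localized in the values of the gradient. The proof of Theorem 1 uses two-point estimates similar to those for transport rays in [EG], [C]. The last step for $k=2$ restricts $u$ to planes parallel to a level plane of $Du$, where it is a saddle function. This device appears in [NV, Lemma 2] for analytic homogeneous solutions of elliptic equations in $\R^4$; we combine it with an integral identity instead of the maximum principle.

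Section 2 contains the lemmas, and the three theorems are proved in Section 3.

\section{Preliminary results}

In Lemmas 0--3, $U\in W^{2,p}_{loc}$ satisfies (\ref{rk}), $p\ge k+1$, and $w=DU$. We define $w$ by its Lebesgue values, which exist $\mathcal H^{n-k}$-almost everywhere since $p>k$. We use the following standard form of the trace theorem, see [Z].

\smallskip
(T) {\it Let $D$ be a closed ball of dimension at least $n-k$ and let $\iota:D\to\Omega$ be an affine isometric embedding. Then $w\circ\iota\in L^p(D)$ depends continuously on $\iota$, and the mollifications of $w$ converge to $w$ in $L^p(\iota(D))$.}

\smallskip
A {\it plaque} is a nonempty relatively open convex subset $L\subset\Omega$ of an affine plane of codimension at most $k$, on which $w$ is constant almost everywhere. This constant is the {\it value} of $L$. By (T), a limit of plaques which are discs of fixed dimension and radius in a compact subset of $\Omega$ is a plaque, and the values converge.

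\medskip
{\bf Lemma 0.} {\it If two plaques have a common point and the intersection of their planes has codimension $s\le p$, then their values coincide.}

\medskip
{\em Proof.} Let $P_1,P_2$ be the planes, $\xi_1,\xi_2$ the values, and $0$ the common point. If $P_1\subset P_2$, translate $P_1$ inside $P_2$ and use (T). So assume that neither plane contains the other. Write $x=(x',x'')\in\R^s\times(P_1\cap P_2)$. Then $P_i=P_i'\times\R^{n-s}$ with $P_i'\ne\{0\}$.

For smooth $f$ and $a_i\in P_i'$ with $|a_i|=r$, Morrey's inequality on the sphere gives
$$|f(a_1,x'')-f(a_2,x'')|^p\le Cr^{p-s+1}\int_{|x'|=r}|Df(x',x'')|^p.$$
Average over $a_1,a_2$, over $r\in(\rho,2\rho)$ and over $x''$ in a fixed small ball $D$. Letting $f$ run through the mollifications of $w$, we get
$$|\xi_1-\xi_2|^p\le C\rho^{p-s}\int_{\{|x'|<2\rho\}\times D}|Dw|^p.$$
The right-hand side tends to $0$ with $\rho$, which proves the lemma.

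\medskip
For a ball $B\Subset\Omega$ put $L(x)=B\cap(x+\ker Dw(x))$.

\medskip
{\bf Lemma 1.} {\it Let $V\subset\R^{mn}$ be open and $1\le j\le k$. Assume that $\rank Dw\le j$ a.e.\ in $B\cap w^{-1}(V)$, and let $E$ be the part of this set where the rank equals $j$. Then for a.e.\ $x\in E$ the set $L(x)$ is a plaque with value $w(x)$. Moreover, if $E'\subset E$ has full measure, then for a.e.\ $x\in E$ almost every $x'\in L(x)$ belongs to $E'$ and satisfies $L(x')=L(x)$.}

\medskip
{\em Proof.} Let $w^I$ be any $j$ components of $w$, and $dw^I$ the exterior product of their differentials. For $\phi\in C_c^\infty(V)$ we have in $B$
\begin{equation}\label{cl}d\big(\phi(w)\,dw^I\big)=0.\end{equation}
Indeed, as $w\in W^{1,j+1}$, the left-hand side equals $d(\phi(w))\wedge dw^I$, and all minors of order $j+1$ vanish on $w^{-1}(V)$. For a fixed test form, (\ref{cl}) says that a finite measure on $V$ is zero. Hence (\ref{cl}) holds for every bounded Borel function $\phi$ vanishing outside $V$.

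\smallskip
1. We first show that almost all of $E$ is mapped into countably many $j$-dimensional $C^1$ submanifolds. Write $x=(y,\nu)$, where $y$ consists of any $j$ of the coordinates, and put $a=\det\partial_yw^I$. Take a product of cubes $Q'\times Q''\Subset B$ and $\psi\in C_c^\infty(Q')$, and define measures $\sigma_\nu$ on $V$ by
$$\sigma_\nu(\phi)=\int\psi(y)\,\phi(w(y,\nu))\,a(y,\nu)\,dy.$$
For a.e.\ $\nu$ the Sobolev map $w(\cdot,\nu)$ coincides off a null set with countably many $C^1$ maps. These are immersions where $a\neq0$. So $\sigma_\nu$ is carried by countably many submanifolds as above.

By (\ref{cl}), $|\nabla_\nu\sigma_\nu(\phi)|\le h(\nu)\sup|\phi|$, where $h=C\int_{Q'}|Dw|^jdy\in L^1(Q'')$. Let $h^*$ be the maximal function of $h$. Apply the pointwise inequality for Sobolev functions [Ha] to a countable dense set of $\phi$. We obtain, for $\nu,\nu'$ outside a null set, the total variation bound
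$$\|\sigma_\nu-\sigma_{\nu'}\|\le C|\nu-\nu'|\,(h^*(\nu)+h^*(\nu')).$$
Thus almost all $\sigma_\nu$ lie in the norm closure of countably many of them, and are carried by one countable union $\Xi$ of submanifolds. Enlarge $\Xi$ so that it serves for all $I$, all choices of $y$, and countable dense families of cubes and functions $\psi$. Then all minors of order $j$ vanish a.e.\ on $B\cap w^{-1}(V\setminus\Xi)$, as required.

\smallskip
2. Let $\Xi_0\subset V$ be a Borel subset of one of these submanifolds, with tangent spaces $T_\xi$. Almost everywhere on $w^{-1}(\Xi_0)$ the image of $Dw$ lies in $T_w$, because the defining functions of the submanifold, composed with $w$, vanish there. On $E_0=E\cap w^{-1}(\Xi_0)$ the image is therefore equal to $T_w$. By the symmetry of $D^2U$,
$$\ker Dw=N(w)\ \mbox{ a.e.\ on }E_0,\qquad N(\xi):=\{\tau\in\R^n:A\tau=0\mbox{ for all }A\in T_\xi\}.$$
We may assume that this holds everywhere on $E'\cap E_0$, and discard those $\xi$ for which the codimension of $N(\xi)$ is not $j$. After a countable subdivision of $\Xi_0$, we can choose $I$ and $y$ so that $T_\xi$ projects isomorphically onto the $\xi^I$-plane and $N(\xi)$ has a bounded Borel basis $\tau_b(\xi)=(Y_b(\xi),e_b)$, $b=1,\dots,n-j$. Then $a\ne0$ a.e.\ on $E_0$, $a=0$ a.e.\ on the rest of $B\cap w^{-1}(\Xi_0)$, and on both sets
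$$dw^I=a\bigwedge_{l=1}^j\Big(dy_l-\sum_bY_{bl}(w)\,d\nu_b\Big).$$
Hence (\ref{cl}) gives
$$\int_{E_0}\phi(w)\,\tau_b(w)\cdot\nabla\psi\;a\,dx=0$$
for all bounded Borel $\phi$ and all $\psi\in C_c^\infty(B)$.

Disintegrate the measure $a\,dx$ on $E_0$ with respect to $w$. Almost every conditional measure $\mu_\xi$ is carried by $E'\cap w^{-1}(\xi)$ and satisfies $\partial_\tau\mu_\xi=0$ in $B$ for all $\tau\in N(\xi)$. So $|\mu_\xi|$ is the restriction to $B$ of the product of the Lebesgue measure on $N(\xi)$ and a transversal measure. Therefore, for $|\mu_\xi|$-a.e.\ $x$, almost all of $L(x)$ lies in $E'\cap w^{-1}(\xi)$. Since $a\ne0$, this holds for a.e.\ $x\in E_0$, and the lemma follows.

\medskip
Call $\xi\in\R^{mn}\cup\{\infty\}$ a {\it cluster value} at $x_0$ if $B\cap w^{-1}(V)$ has positive measure for all neighborhoods $B$ of $x_0$ and $V$ of $\xi$. Its {\it rank} is the largest $j$ such that each of these sets meets $\{\rank Dw=j\}$ in positive measure.

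\medskip
{\bf Lemma 2.} {\it A cluster value of rank $j$ at $x_0$ is finite, and it is the value of a plaque of codimension $j$ containing $x_0$.}

\medskip
{\em Proof.} By the maximality of $j$ there are $B$ and $V$ such that $\rank Dw\le j$ a.e.\ in $B\cap w^{-1}(V)$. If $j\ge1$, Lemma 1 gives plaques $L(x_l)$ of codimension $j$ with $x_l\to x_0$ and with values tending to $\xi$. A subsequence converges to the required plaque. If $j=0$, then $\phi(w)$ is constant in $B$ for every $\phi\in C_c^\infty(V\cap\R^{mn})$. As $B\cap w^{-1}(V)$ has positive measure, $w$ is constant in $B$. The lemma is proved.

\medskip
Consequently, {\it $U$ is $C^1$ and developable as soon as $w$ has only one cluster value at each point.}

\medskip
{\bf Lemma 3.} {\it Let $U=u$ be scalar, and let $(y,\nu)\in\R^k\times\R^{n-k}$ be orthonormal coordinates. Up to a null set, $B\cap\{\det u_{yy}\ne0\}$ is covered by countably many families of plaques of the following kind:
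$$L_\eta=B\cap\Phi(\{\eta\}\times\R^{n-k}),\quad\eta\in Z,\qquad\Phi(\eta,\nu)=(Y(\eta,\nu),\nu).$$
Here $Z\subset\R^k$ is compact, $Y$ is $C^1$ and affine in $\nu$, the value $G(\eta)$ of $L_\eta$ is continuous in $\eta$, and $u_y=\eta$ a.e.\ on $L_\eta$. Moreover, with $M=\partial_\eta Y$ and $\Sigma=\Phi^{-1}(B)\cap\{\eta\in Z\}$,}
\begin{equation}\label{pen}(u_{yy}\circ\Phi)\,M=I\ \mbox{ a.e.\ on }\Sigma,\qquad\int_\Sigma|M^{-1}|^p\,|\det M|\,d\eta\,d\nu<\infty.\end{equation}

{\em Proof.} By Lusin approximation, the set in question is, up to a null set, a union of compact sets $K_l$ on each of which $w$ is Lipschitz and $x\mapsto(u_y,\nu)$ is bi-Lipschitz. At a point of rank $k$, the condition $\det u_{yy}\ne0$ means that $L(x)$ is a graph over the variables $\nu$. So by Lemma 1, for a.e.\ $x\in\bigcup K_l$, almost all of the plaque $L(x)$ lies in $\bigcup K_l$. By Fubini's theorem there is a countable dense set $\mathcal V\subset\R^{n-k}$ such that, for a.e.\ such $x$, all points of $L(x)$ with $\nu\in\mathcal V$ lie in $\bigcup K_l$ and have the same value of $w$ as $x$.

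Fix affinely independent $\nu^0,\dots,\nu^{n-k}\in\mathcal V$ and indices $l_0,\dots,l_{n-k}$. Let $Z$ be the set of those $\eta$ for which there are points $x^b=(y^b,\nu^b)\in K_{l_b}$ with $u_y(x^b)=\eta$, whose affine span cuts from $B$ a plaque with value $w(x^0)$. The set $Z$ is compact by (T), and the points $y^b$ are bi-Lipschitz functions of $\eta$. These countably many families cover almost all of $\bigcup K_l$. Removing a null subset of $Z$, whose plaques fill a null set, and subdividing the rest, we may assume that the $y^b$ extend to $C^1$ maps. Affine interpolation in $\nu$ defines $Y$.

For a.e.\ $\eta\in Z$ we have $\det M(\eta,\nu^0)\ne0$. As $\det M$ is a polynomial in $\nu$, it is nonzero a.e.\ on $\Sigma$. The identity $u_y\circ\Phi=\eta$ holds a.e.\ on $\Sigma$, so $\Phi$ is injective off a null subset of $\Sigma$. Differentiating this identity where $\Phi$ is a local diffeomorphism gives the first part of (\ref{pen}). The area formula bounds the integral by $\int_B|D^2u|^p$, and the lemma is proved.

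\medskip
{\bf Lemma 4.} {\it Let $k\ge2$, $p\ge2k-1$, and let $M$ be an affine map from $\R^k$ to the symmetric $k\times k$ matrices with $\det M\not\equiv0$. Assume that $|M^{-1}|^p|\det M|$ is integrable in a neighborhood of a zero of $\det M$. Then $k=2$ and $\det M\le0$ everywhere.}

\medskip
{\em Proof.} Let $\nu_0$ be any zero of $\det M$ in this neighborhood, $j=\dim\ker M(\nu_0)$, and let $\mu(\nu)$ be the least singular value of $M(\nu)$. Near $\nu_0$,
$$|M^{-1}|^p|\det M|\ge c\mu^{j-p}\ge c'|\nu-\nu_0|^{j-p}.$$
Integrability forces $j>p-k\ge k-1$, so $M(\nu_0)=0$. We may thus assume that $\nu_0=0$ and that $M$ is linear.

If $M(\nu_1)$ were singular for some small $\nu_1\ne0$, then $M(\nu_1)=0$ by the same argument. The integrand would be at least $c\operatorname{dist}(\nu,\R\nu_1)^{k-p}$, which is not integrable. Hence $M(\nu)$ is invertible for all $\nu\ne0$.

We conclude by Hopf's argument [H]. Define a quadratic map $q:\R^k\to\R^k$ by $\nu\cdot q(v)=v\cdot M(\nu)v$. For $v\ne0$ its differential is invertible, and $2q(v)=Dq(v)v\ne0$. So $q/|q|$ is a covering of $\mathbb S^{k-1}$ by itself. It is even, hence not injective, and therefore $k=2$. Since $\R^2\setminus\{0\}$ is connected, $M(\nu)$ and $M(-\nu)=-M(\nu)$ have the same signature. Thus $M(\nu)$ is indefinite, and the lemma follows.

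\medskip
The last lemma produces the singular solutions. Write $\zeta=(\eta,\omega)\in\R^d\times\R^{k-d}$, where $k\ge3$, and let $z$ be the last coordinate of $\omega$. Let $K=\{|\eta|\le2,\ |\omega|\le2\}$, and let $Q(\eta,\omega)$ be a bilinear map with values in $\R^{n-k}$.

\medskip
{\bf Lemma 5.} {\it Let $\Psi\in C^2(K)$ satisfy $\Psi_{\eta\eta}>0$ and $\Psi_{\omega\omega}<0$ off the $z$-axis. Assume that on this axis $\nabla\Psi$ is parallel to it and $\Psi=-\vartheta(z)$, where $\vartheta\ge0$ vanishes exactly on $[-1,1]$. Put $M=D^2_\zeta(\Psi-\nu\cdot Q)$ and assume that
\begin{equation}\label{cost}\int_K\int_{|\nu|<1}|M^{-1}|^p\,|\det M|\,d\nu\,d\zeta<\infty.\end{equation}
Then near $0\in\R^k\times\R^{n-k}$ the function
$$u(y,\nu)=\min_{|\omega|\le2}\ \max_{|\eta|\le2}\ \big(y\cdot\zeta+\nu\cdot Q(\zeta)-\Psi(\zeta)\big)$$
belongs to $W^{2,p}$ and satisfies {\rm(\ref{rk})}, but it is not differentiable at $0$.}

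\medskip
{\em Proof.} The function $u$ is Lipschitz. The expression in brackets is concave in $\eta$ and convex in $\omega$. So its saddle points form a nonempty convex set, and the interior ones are exactly the solutions of
\begin{equation}\label{sad}y=\nabla_\zeta(\Psi-\nu\cdot Q).\end{equation}
Off the axis $M$ is invertible, since
\begin{equation}\label{mon}(v_1,-v_2)\cdot M(v_1,v_2)=v_1\cdot\Psi_{\eta\eta}v_1-v_2\cdot\Psi_{\omega\omega}v_2.\end{equation}
An interior saddle point off the axis is therefore isolated, hence unique. For $(y,\nu)=0$ it follows that the interior saddle points form the segment $|z|\le1$ of the axis, and by convexity there are no others. By compactness, all saddle points are interior when $(y,\nu)$ is small.

Let $S$ be the set of $(y,\nu)$ for which (\ref{sad}) has a solution on the axis. It is closed, and $\dim S\le n-k+1\le n-2$. Near $0$ and off $S$ the saddle point $\zeta$ is a $C^1$ function of $(y,\nu)$, and $Du=(\zeta,Q(\zeta))$. Thus (\ref{rk}) holds and $|D^2u|\le C|M^{-1}|$. Since $dy\,d\nu=|\det M|\,d\zeta\,d\nu$, condition (\ref{cost}) shows that $D^2u$ is in $L^p$ off $S$. Almost every line parallel to a coordinate axis misses $S$, so $u\in W^{2,p}$.

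Finally, for $\nu=0$ and $y=te_z$ with $t$ small, (\ref{sad}) has a solution on the axis. Hence $u=\min_z(tz+\vartheta(z))=-|t|+o(t)$, and the lemma is proved.

\section{Proof of the Theorems}

{\em Proof of Theorem 1.} Let $\xi$ be a cluster value at a point, which we take as the origin. By (\ref{iso}), $\xi$ is a linear isometry. By Lemma 2 it is the value of a plaque $L$. Choose $r$ so that $L$ contains the disc of radius $2r$ about $0$ and $B_{3r}\subset\Omega$. The map $U$ is $1$-Lipschitz in $B_{3r}$, and by (T) it is affine on $L$ with differential $\xi$.

Fix a unit vector $v\in\R^n$. For $0<h<r$ and $x\in D:=L\cap B_r$ put
$$q_h(x)=\frac{U(x+hv)-U(x)}{h}.$$
As elements of $L^1(D)$, $q_h=\int_0^1w(\cdot+thv)v\,dt$. So by (T), $q_h\to\xi v$ in $L^1(D)$ as $h\to0$. We show that the convergence is uniform.

Let $\tau$ be a unit vector parallel to $L$. Comparing the points $x+hv$ and $x\pm r\tau$, we get $|hq_h(x)\mp r\xi\tau|\le|hv\mp r\tau|$. Squaring both inequalities gives
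$$|q_h(x)\cdot\xi\tau-v\cdot\tau|\le\frac{h}{2r}.$$
Now let $x'=x+\ell\tau\in D$ with $\ell>0$. Comparing $x+hv$ and $x'+hv$, we get $|\ell\xi\tau+h(q_h(x')-q_h(x))|\le\ell$. Therefore
$$|q_h(x')-q_h(x)|^2\le\frac{2\ell}{h}\,\big|(q_h(x')-q_h(x))\cdot\xi\tau\big|\le\frac{2|x'-x|}{r}.$$
The functions $q_h$ are thus equicontinuous on $D$, and $q_h(0)\to\xi v$. Since $q_h(0)$ does not depend on $\xi$ and $v$ is arbitrary, the cluster value is unique. The theorem follows from the remark after Lemma 2.

\bigskip
{\em Proof of Theorem 2.} Let $p=2k-1$, and suppose that $w$ has two cluster values $\xi_1\ne\xi_2$ at $0$. Let $L_1,L_2$ be the plaques given by Lemma 2, and $P_1,P_2$ their planes. By Lemma 0, $P_1\cap P_2$ has codimension $2k$. So the planes are transversal and both cluster values have rank $k$.

\smallskip
1. We may assume that $n=2k$. Indeed, take a linear complement $H$ of $P_1\cap P_2$ which is not orthogonal to $\xi_1-\xi_2$. For a.e.\ small $x''\in P_1\cap P_2$, the restriction of $u$ to $x''+H$ is a $W^{2,p}_{loc}$ solution of (\ref{rk}). By Fubini's theorem, applied to the mollifications of $w$, the sets $L_i\cap(x''+H)$ are plaques of this restriction. They contain $x''$ and have different values, so the restriction is not $C^1$. We replace $u$ by it and start again.

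\smallskip
2. Fix a ball $B\Subset\Omega$ about $0$ with $P_i\cap B\subset L_i$. By a {\it leaf} we mean a plaque which is the intersection of $B$ with a $k$-dimensional plane. Any sequence of leaves whose distances from $0$ tend to zero has a subsequence converging to a leaf through $0$. By Lemma 0 the limit is transversal to each $L_i$ whose value differs from its own. Hence there is $\rho>0$, with $B_\rho\subset B$, such that every leaf meeting $B_\rho$ crosses transversally, inside $B$, a plaque $L_i$ with a different value.

Consider a family from Lemma 3. We claim that $\det M=0$ at such a crossing for a.e.\ $\eta\in Z$. Otherwise there is a point $\eta_0\in Z$ of density one such that, say, $G(\eta_0)\ne\xi_1$ and $L_{\eta_0}$ crosses $L_1$ transversally at a point where $\Phi$ is a local diffeomorphism. For $\eta$ near $\eta_0$ and small $h\perp P_1$, let $c_h(\eta)$ be the point where the plane $\Phi(\eta,\cdot)$ meets $P_1+h$. The map $(\eta,h)\mapsto c_h(\eta)$ is a local diffeomorphism.

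Let $Z_0$ be a small neighborhood of $\eta_0$ in $Z$. The sets $c_h(Z_0)\subset P_1+h$ have $k$-dimensional measure bounded below. For a.e.\ $h$ we have $|w-\xi_1|\ge c>0$ almost everywhere on them. This contradicts (T), and the claim is proved.

\smallskip
3. Thus, by (\ref{pen}), Lemma 4 applies to $M(\eta,\cdot)$ for a.e.\ $\eta$ such that $L_\eta$ meets $B_\rho$. A symmetric matrix of rank $k$ has a nonzero principal minor of order $k$. So the families of Lemma 3, taken for all splittings of the coordinates, cover almost all points of rank $k$ in $B_\rho$. These points form a set of positive measure, because $\xi_2$ has rank $k$.

We conclude that $k=2$, and that $D^2u$ is indefinite at almost every point of $B_\rho$ where its rank is $2$. Therefore, a.e.\ in $B_\rho$, the restriction of $D^2u$ to any $2$-plane has nonpositive determinant.

\smallskip
4. Choose coordinates $(y,\nu)\in\R^2\times\R^2$ with $P_1=\{\nu=0\}$. Subtracting a linear function, assume that $\xi_1=0$. Let $\chi\ge0$ be a smooth function of $y$, supported in $|y|<\rho/2$ and equal to $1$ for $|y|<\rho/3$. For a.e.\ small $\nu$, integration by parts gives
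$$\int\chi\,|\det u_{yy}|\,dy=-\int\chi\det u_{yy}\,dy=\frac12\int\big(\chi_{22}u_1^2-2\chi_{12}u_1u_2+\chi_{11}u_2^2\big)\,dy.$$
By (T) the right-hand side tends to $0$ as $\nu\to0$.

On the other hand, the points $x$ of rank $2$ with $(x,w(x))$ close to $(0,\xi_2)$ form a set of positive measure. By the compactness argument of step 2, their leaves are transversal to $L_1$ and cross it in $|y|<\rho/4$. In particular $\det u_{yy}\ne0$ at almost all of these points. So one of the families of Lemma 3 contains a compact set $Z'$ of positive measure such that $|Y(\eta,\nu)|<\rho/3$ for $\eta\in Z'$ and all small $\nu$. By (\ref{pen}) and the area formula,
$$\int\chi\,|\det u_{yy}(y,\nu)|\,dy\ge|Z'|>0$$
for a.e.\ small $\nu$. This contradiction proves the theorem.

\bigskip
{\em Proof of Theorem 3.} Adding variables on which $u$ does not depend, we need only treat the least $n$. We apply Lemma 5. Put $\theta(z)=(|z|-1)_+^4$.

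\smallskip
1. Let $k\ge5$, $d=k-1$ and $n=2k-1$, so that $\omega=z$. For $\beta>2$ take
$$Q=z\eta,\qquad\Psi=(5-z^2)|\eta|^\beta-\theta(z).$$
Only (\ref{cost}) needs to be checked. We have
$$M=\begin{pmatrix}A&b\\ b^T&-\gamma\end{pmatrix},\qquad b=\Psi_{\eta z}-\nu,\quad\gamma=2|\eta|^\beta+\theta'',$$
and all eigenvalues of $A$ are comparable to $\alpha=|\eta|^{\beta-2}$. Put $s=\gamma+b\cdot A^{-1}b$. Then
$$c\,(|\eta|^\beta+|b|^2/\alpha)\le s\le C/\alpha,\qquad|\det M|=s\det A,$$
and block inversion gives
$$|M^{-1}|\le|A^{-1}|+\frac{1+|A^{-1}b|^2}{s}\le\frac C\alpha+\frac1s.$$
The integrand in (\ref{cost}) is therefore at most $C\alpha^{d-1-p}+C\alpha^ds^{1-p}$. Let $p\ge d+2$. Integrating in $\nu$, with $b$ as the new variable, we obtain the bound
$$C|\eta|^{-(\beta-2)(p+1-d)}+C|\eta|^{(2\beta-3)d-\beta(p-1)}.$$
For $p<2d+1$ this is integrable near $0\in\R^d$ provided that
$$\frac{2d}{2d+1-p}<\beta<2+\frac{d}{p+1-d}.$$
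Such a $\beta>2$ exists exactly when
$$2p^2-3dp-(d+2)<0,$$
that is, when $p<p_k$. The left-hand side is positive at $p=2d+1$, and it equals $(d+2)(3-d)<0$ at $p=d+2$. Hence $k+1<p_k<2d+1$, and this case is proved.

\smallskip
2. Let $k=4$, $d=2$, $n=6$ and $5<p<6$. Write $\omega=(\sigma,z)$, and let $Q$ be the product of $\eta$ and $\omega$ as complex numbers. All four singular values of $D^2(\nu\cdot Q)$ are then equal to $|\nu|$. Fix an integer $N$ with $N(6-p)\ge6$. Put
$$r=|\eta|^2,\qquad t=\sigma^2+\theta(z),\qquad\delta=r+t,$$
$$h(r,t)=r^N-t^N+\kappa\,(rt^{N-1}-tr^{N-1}),\qquad\Psi=h(r,t)-\ve z^2\delta^N.$$

For small $\kappa>0$, both $h_r$ and $h_r+2rh_{rr}$ are at least $c\delta^{N-1}$. Indeed, by homogeneity one may take $\delta=1$. The term $r^N$ contributes a positive multiple of $r^{N-1}$, and the coefficient of $\kappa$ equals $1$ at $r=0$. Since $h$ is antisymmetric, the same bound holds for $-h_t$ and $-(h_t+2th_{tt})$. Each of the functions $f=r(\eta)$ and $f=t(\omega)$ is convex and satisfies $\nabla f\otimes\nabla f\le2fD^2f$. Consequently
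$$D^2_\eta h\ge c\delta^{N-1}I,\qquad-D^2_\omega h\ge c\delta^{N-1}D^2t.$$

Next, $|D^2_\eta(z^2\delta^N)|\le C\delta^{N-1}$. For a vector $v=(v_\sigma,v_z)$,
$$(z^2\delta^N)_{vv}\ge2v_z^2\delta^N+4Nzv_z\delta^{N-1}t_v\ge v_z^2\delta^N-C\delta^{N-1}t_{vv}.$$
As $t_{vv}\ge2v_\sigma^2$, for a small fixed $\ve>0$ we get on $K$
$$\Psi_{\eta\eta}\ge c\delta^NI,\qquad-\Psi_{\omega\omega}\ge c\delta^NI,\qquad|D^2\Psi|\le C_0\delta^{N-1}.$$
The function $\Psi$ is even in $\eta$ and in $\sigma$, and it equals $-(1+\ve z^2)\theta^N$ on the $z$-axis. It remains to verify (\ref{cost}).

Where $|\nu|\ge2C_0\delta^{N-1}$, all singular values of $M$ are comparable to $|\nu|$. The integrand is then at most $C|\nu|^{4-p}$, which is integrable near $0\in\R^2$. Where $|\nu|<2C_0\delta^{N-1}$, we have $|M^{-1}|\le C\delta^{-N}$ by (\ref{mon}), and $|\det M|\le C\delta^{4(N-1)}$. The integral over these $\nu$ is at most $C\delta^{6(N-1)-Np}$, which is bounded by the choice of $N$. Thus (\ref{cost}) holds, and the proof is complete.

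\bigskip
\centerline{REFERENCES}

\medskip\noindent
[C] K. J. Ciosmak, {\it Leaves decompositions in Euclidean spaces}, J. Math. Pures Appl. 154 (2021), 212--244.

\medskip\noindent
[CK] S.-S. Chern, N. H. Kuiper, {\it Some theorems on the isometric imbedding of compact Riemann manifolds in Euclidean space}, Ann. of Math. 56 (1952), 422--430.

\medskip\noindent
[CL] S.-S. Chern, R. K. Lashof, {\it On the total curvature of immersed manifolds}, Amer. J. Math. 79 (1957), 306--318.

\medskip\noindent
[EG] L. C. Evans, W. Gangbo, {\it Differential equations methods for the Monge--Kantorovich mass transfer problem}, Mem. Amer. Math. Soc. 137 (1999), no. 653.

\medskip\noindent
[F] D. Ferus, {\it Isometric immersions of constant curvature manifolds}, Math. Ann. 217 (1975), 155--156.

\medskip\noindent
[FP] D. Ferus, U. Pinkall, {\it Constant curvature 2-spheres in the 4-sphere}, Math. Z. 200 (1989), 265--271.

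\medskip\noindent
[H] H. Hopf, {\it Systeme symmetrischer Bilinearformen und euklidische Modelle der projektiven R\"aume}, Vierteljschr. Naturforsch. Ges. Z\"urich 85 (1940), 165--177.

\medskip\noindent
[Ha] P. Haj\l asz, {\it Sobolev spaces on an arbitrary metric space}, Potential Anal. 5 (1996), 403--415.

\medskip\noindent
[HN] P. Hartman, L. Nirenberg, {\it On spherical image maps whose Jacobians do not change sign}, Amer. J. Math. 81 (1959), 901--920.

\medskip\noindent
[JP] R. L. Jerrard, M. R. Pakzad, {\it Sobolev spaces of isometric immersions of arbitrary dimension and co-dimension}, Ann. Mat. Pura Appl. 196 (2017), 687--716.

\medskip\noindent
[K] B. Kirchheim, {\it Rigidity and Geometry of Microstructures}, Lecture Notes 16, Max Planck Institute for Mathematics in the Sciences, Leipzig, 2003.

\medskip\noindent
[LP] Z. Liu, M. R. Pakzad, {\it Rigidity and regularity of codimension-one Sobolev isometric immersions}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 14 (2015), 767--817.

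\medskip\noindent
[MP] S. M\"uller, M. R. Pakzad, {\it Regularity properties of isometric immersions}, Math. Z. 251 (2005), 313--331.

\medskip\noindent
[NV] N. Nadirashvili, S. Vl\u adu\c t, {\it Homogeneous solutions of fully nonlinear elliptic equations in four dimensions}, Comm. Pure Appl. Math. 66 (2013), 1653--1662.

\medskip\noindent
[P] M. R. Pakzad, {\it On the Sobolev space of isometric immersions}, J. Differential Geom. 66 (2004), 47--69.

\medskip\noindent
[Z] W. P. Ziemer, {\it Weakly Differentiable Functions}, Springer-Verlag, New York, 1989.

\end{document}
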